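# Efficient post-hoc correction of biased samplers from stochastic gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** A post-hoc correction reweights the output of a biased sampler of unknown law, using only the gradient of the log target density at the sampled points. We show that this can be done optimally, even if each gradient is replaced by one noisy estimate. We construct positive weights under which every measurable test function of polynomial growth satisfies a root-$n$ central limit theorem. The limiting variance does not involve the autocorrelation of the sampler, and it vanishes when gradients are exact. Under Gaussian noise of known covariance it attains the local minimax bound. The result applies to stochastic gradient Langevin dynamics with constant step size.

We also prove that Stein importance sampling, the standard post-hoc correction, does not have these properties. With exact gradients and the inverse multiquadric kernel, it converges more slowly than any power of $n$ for generic smooth test functions. With subsampled gradients it can be inconsistent, contrary to a theorem of Hodgkinson, Salomone and Roosta.

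## 1. Introduction

We wish to compute integrals $\pi(\phi)$ under a probability measure $\pi$ on $\mathbb R^d$ whose density $p$ is known up to a constant. Often the score $s=\nabla\log p$ is itself expensive, and only unbiased estimates of it are affordable. Stochastic gradient Langevin dynamics (SGLD) [29] needs nothing more. With a constant step size, however, it converges to an unknown law $\nu\ne\pi$. Decreasing the step size removes the bias but lowers the rate to $n^{-1/3}$ [27]. Exact subsampling schemes exist [4], but they require a different sampler and bounds on the gradient estimates.

A post-hoc correction leaves the sampler alone and assigns weights to its output $X_1,\dots,X_n$. Stein importance sampling, due to Liu and Lee [22], chooses the weights to minimize a kernelized Stein discrepancy (KSD). Hodgkinson, Salomone and Roosta [17] proposed it as a universal correction for geometrically ergodic chains. They stated that it converges in KSD, at rate $n^{-1/2}$ under a moment condition, with exact or subsampled gradients.

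For exact gradients, this theory has since been extended [25, 28]. Li, Dwivedi and Mackey [21] obtain $O(n^{-1/2})$ for Markov chains under weaker conditions, and $o(n^{-1/2})$ for independent samples. Hayakawa [15] gives faster rates for positive kernel quadrature from exact samples. Lam and Zhang [20] add control functionals and allow noise in the integrand.

These guarantees use exact information about the target, and they concern test functions tied to a reproducing kernel Hilbert space (RKHS). Two questions remain. The first, raised in [17, §4.1], is whether rates in KSD carry over to other measures of error. The second is how accurately a sampler can be corrected when only noisy gradients are available.

### 1.1. Contribution

**(I)** Our main result is Theorem 3. From the points $X_i$ and one unbiased estimate $G_i$ of each $s(X_i)$, we construct a weighted empirical measure $\tilde\pi^n$. For every measurable $\phi$ of polynomial growth,

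$$
\tilde\pi^n(\phi)-\pi(\phi)=\frac1n\sum_{i=1}^n\big(G_i-s(X_i)\big)\cdot M(X_i)\nabla u_\phi(X_i)+o_{\mathbb P}(n^{-1/2}).
$$

Here $u_\phi$ solves a Poisson equation and $M$ is a matrix field chosen by the user.

To first order, the correction therefore removes both the bias and the Monte Carlo error of the sampler, and only the gradient noise remains. The weights do not depend on $\phi$, and the $G_i$ may be the gradients that drove the chain. Proposition 2 verifies the hypotheses for SGLD on a class of targets that includes logistic regression and non-log-concave posteriors.

**(II)** Theorem 4 shows that under Gaussian gradient noise no estimator based on the same sampler has a smaller asymptotic risk. It also identifies the best constant over all samplers.

Before this, in §2, we show why a new correction is needed.

**(III)** Theorem 1 answers the first question in the negative. With exact gradients and sub-Gaussian samples, Stein importance sampling has Wasserstein error at least $\exp(-C\sqrt{\log n})$.

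**(IV)** Theorem 2 shows that with subsampled gradients it can fail to converge, even when its input consists of independent draws from $\pi$. This refutes [17, Theorem 1] for estimated kernels.

Our estimator combines known ideas. The objective is score matching [18], in the kernel form of [26], applied to the ratio of the target to the sampler. Truncation of weights goes back to [19]. That estimating the law of the sampler can reduce variance was shown in [16], and in [9, 1] for kernel density estimates; those methods evaluate the target density exactly. Leverage bounds of the kind in Lemma 5 are familiar from kernel quadrature [2]. In §2 we quantify an argument used for analytic interaction energies [5]. Lower bounds for *sampling* from stochastic gradients, a different task, are in [8, 24]. To our knowledge, no post-hoc correction from noisy gradients was previously known to have a central limit theorem.

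Our results are asymptotic in $n$ for fixed $d$. They assume smooth densities, and efficiency requires knowing the noise covariance up to a scalar. The tuning constants are chosen for the proofs, and we report no numerical experiments.

### 1.2. Notation

We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\nu_n=n^{-1}\sum_{i\le n}\delta_{X_i}$. The $L^t(\nu)$ norm is $\|\cdot\|_t$, and $W_1$ is the Wasserstein distance. A smooth function is *tempered* if it and each of its derivatives is bounded by a multiple of some power of $\langle x\rangle$. Positive constants $c,C$ may change from line to line. We write $\tilde O(a_n)$ for a quantity that is $O(n^\epsilon a_n)$ for every $\epsilon>0$, and define $\tilde O_{\mathbb P}$ likewise.

## 2. Stein Importance Sampling

In this section $k(x,y)=(1+|x-y|^2)^{-\alpha}$, with $0<\alpha<1$, is the inverse multiquadric kernel recommended in [12, 17]. Let $H_k$ be its RKHS. We use two facts about it.

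First, $k$ is a scale mixture of Gaussian kernels, so its spectral density is at least $c\,e^{-|\omega|^2/4}$. Thus $H_k$ contains $e^{-|x|^2}$ and all band-limited Schwartz functions.

Second, by the Cauchy–Schwarz inequality in the Fourier domain, every $f\in H_k$ extends holomorphically, with

$$
|f(x+iy)|^2\le(1-4|y|^2)^{-\alpha}\|f\|^2,\qquad |y|<1/2.
$$

Given points $x_i$ and vectors $G_i$, let $\Phi_i\in H_k^d$ represent the functional $f\mapsto\nabla\cdot f(x_i)+G_i\cdot f(x_i)$. Stein importance sampling outputs $\hat\pi^n=\sum_iv_i\delta_{x_i}$, where $v$ attains

$$
\mathbb S_*=\min\Big\{\Big\|\sum_iv_i\Phi_i\Big\|:\ v_i\ge0,\ \sum_iv_i=1\Big\}.\tag{1}
$$

When $G_i=s(x_i)$, the objective is the KSD. When $G_i$ is a minibatch estimate, (1) is Algorithm 1 of [17] with the subsampled Stein kernel. The results below hold for any measurable choice of minimizer.

**Lemma 1.** *Suppose that $R\ge1$ and $|x_i|,|G_i|\le R$ for all $i$. Then $\mathbb S_*\ge c\,e^{-9R^2}$. Moreover, there is a unit vector $f\in H_k^d$ such that*

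$$
\nabla\cdot f(x_i)+G_i\cdot f(x_i)\ge\mathbb S_*\quad\text{for all }i,\quad\text{with equality if }v_i>0.\tag{2}
$$

*Proof.* Let $e_1$ be the first basis vector and $h(x)=e_1\exp(-|x-2Re_1|^2)$. The norm of $h$ does not depend on $R$, and

$$
\langle h,\Phi_i\rangle=e^{-|x_i-2Re_1|^2}(4R-2x_{i,1}+G_{i,1})\ge e^{-9R^2}.
$$

This gives the lower bound. Since $\sum_iv_i\Phi_i$ is the point of the convex hull of the $\Phi_i$ nearest to the origin, $f=\sum_iv_i\Phi_i/\mathbb S_*$ satisfies (2). ∎

The weights therefore sit on the zeros of an analytic function. The next lemma limits how quickly such a function can oscillate.

**Lemma 2.** *Fix $a\le1$ and $0<r_0\le a/4$. Let $g\not\equiv0$ be holomorphic on $\{z\in\mathbb C^d:|\mathrm{Im}\,z|<a\}$, with $|g(z)|\le1+|z|$. Let $B$ be a closed real ball with centre in $B(0,1)$ and radius in $[r_0,a/4]$. Put $\mu=\sup_B|g|$ and $L=\log(10/\mu)$. Then:*

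*(a) $\sup_B|\nabla^jg|\le C\mu L^{2j}$ for $j=1,2$;*

*(b) $|g(x)|\le10R\exp(-C^{-R}L)$ for $R\ge1$ and real $x$ with $|x|\le R$.*

*Proof.* By Cauchy's estimates, the Taylor polynomial of degree $N$ at the centre $x_0$ of $B$ approximates $g$ in $C^2(B)$ to within $C2^{-N}$. Markov's inequality gives $\sup_B|\nabla P|\le CN^2\sup_B|P|$ for polynomials $P$ of degree $N$. Taking $N=\lceil2L\rceil$ proves (a).

For (b), let $F(t)=g(x_0+te)/(10R)$, where $e$ is a real unit vector pointing towards $x$. Then $|F|\le1$ on all the discs used below, and $|F|\le e^{-L}$ on $[-r_0,0]$. Apply the two-constants theorem in the disc of centre $t\in\mathbb R$ and radius $a$, slit along $[t-r_0,t]$. A bound $|F|\le\epsilon$ on the slit gives $|F|\le\epsilon^\theta$ on $[t,t+r_0]$, where $\theta\in(0,1)$ depends only on $r_0/a$. We reach $x$ in at most $CR$ such steps. ∎

### 2.1. Rates of convergence

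**Theorem 1 (No Polynomial Rate).** *Suppose that $\pi(e^{c|x|^2})<\infty$, and that $s$ extends holomorphically to a tube around $\mathbb R^d$ with $|s(z)|\le C(1+|z|)$. Use exact gradients in (1).*

*(a) For any $R\ge1$, any $n$, and any $x_1,\dots,x_n\in B(0,R)$, the measure $\hat\pi^n$ gives zero mass to some ball of radius $e^{-CR}$ inside $B(0,1)$. In particular, $W_1(\hat\pi^n,\pi)\ge e^{-CR}$.*

*(b) Let $X_i$ be any random points with $\sup_i\mathbb Ee^{c|X_i|^2}<\infty$. Then almost surely $W_1(\hat\pi^n,\pi)\ge\exp(-C\sqrt{\log n})$ for all large $n$.*

*(c) In the setting of (b), let $\mathcal D$ be the Fréchet space of smooth functions supported in the closed unit ball. For all $\phi$ outside a meagre subset of $\mathcal D$, the error $\hat\pi^n(\phi)-\pi(\phi)$ is not $O_{\mathbb P}(n^{-\epsilon})$ for any $\epsilon>0$.*

*Proof.* (a) Take $f$ from Lemma 1. Equality in (2) shows that $\mathbb S_*\le CR$. For large $C_0$, the function

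$$
g=(\nabla\cdot f+s\cdot f-\mathbb S_*)/(C_0R)
$$

therefore satisfies the hypotheses of Lemma 2 on a fixed tube. It vanishes on the support of $\hat\pi^n$.

Integration by parts and Lemma 1 give $|\pi(g)|=\mathbb S_*/(C_0R)\ge e^{-C_1R^2}$. For large $C_2$, the region $|x|>C_2R$ contributes at most half of this. Hence $|g(x)|\ge\frac12e^{-C_1R^2}$ at some $x$ with $|x|\le C_2R$.

Fix a small ball $B$ centred at the origin. Lemma 2(b) gives $L\le e^{CR}$. By Lemma 2(a), $g$ has no zero in $B$ within distance $cL^{-2}$ of a point where $|g|=\mu$. This region contains a ball of radius $r\ge e^{-CR}$. Testing against the distance to the complement of that ball gives $W_1\ge cr^{d+1}$.

(b) By the Borel–Cantelli lemma, $\max_{i\le n}|X_i|\le C\sqrt{\log n}$ for all large $n$, almost surely. Apply (a).

(c) Let $r_n=\exp(-C\sqrt{\log n})$ with $C$ large. Place a rescaled non-negative bump $\phi_j$ in each cube of a grid of mesh $r_n$ inside $B(0,1)$. With probability tending to one, some cube has no mass under $\hat\pi^n$, and its bump has error at least $cr_n^d$.

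Give the bumps independent random signs. Flipping the sign of that one bump shows that the signed sum has error at least $cr_n^d$ with conditional probability at least $1/2$. So for large $n$ there is a deterministic $\phi^{(n)}\in\mathcal D$ such that

$$
\|\phi^{(n)}\|_{C^l}\le C_lr_n^{-l}\ \text{ for all }l,\qquad \mathbb P\big(|(\hat\pi^n-\pi)(\phi^{(n)})|\ge cr_n^d\big)\ge1/3.
$$

Suppose the error were $O_{\mathbb P}(n^{-\epsilon})$ on a non-meagre set. By the Banach–Steinhaus theorem, the maps $n^\epsilon(\hat\pi^n-\pi):\mathcal D\to L^0(\mathbb P)$ would be equicontinuous. For some $l$ and $C$, we would then have

$$
\mathbb P\big(n^\epsilon|(\hat\pi^n-\pi)(\phi)|>C\|\phi\|_{C^l}\big)\le1/4\quad\text{for all }n\text{ and }\phi.
$$

This is impossible, because $n^\epsilon r_n^{d+l}\to\infty$. Take the union over $\epsilon=1,\frac12,\frac13,\dots$ to finish. ∎

The hypotheses on $\pi$ hold for Gaussian targets and for logistic regression with a Gaussian prior. Applied to independent draws from such a target, the correction improves the KSD while destroying the Monte Carlo rate for generic smooth test functions.

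### 2.2. Subsampled Stein kernels

Let $\pi=\mathcal N(0,1)$, and factor its density as $p\propto p_+p_-$ with $p_\pm(x)=e^{-(x\mp1)^2/4}$. Subsampling one of the two factors gives $G_i=-X_i+\epsilon_i$, where the $\epsilon_i$ are independent uniform signs.

**Theorem 2 (Inconsistency under Subsampling).** *In this model, let the $X_i$ be independent draws from $\pi$, independent of the signs. Almost surely, no subsequence of $\hat\pi^n$ converges weakly to $\pi$, and the exact KSD between $\hat\pi^n$ and $\pi$ has positive limit inferior.*

*Proof.* Almost surely, the following hold.

- $\mathbb S_*\to0$, by the law of large numbers in $H_k$ applied to uniform weights.
- $\mathbb S_*\ge n^{-C}$ for large $n$, by Lemma 1.
- For large $n$, every subinterval of $[-1,1]$ of length $n^{-1/2}$ contains sample points of both signs.

Let $I_1=[-\frac1{16},-\frac1{32}]$ and $I_2=-I_1$. We claim that for large $n$ there cannot be both a point $y_1\in I_1$ of positive weight and sign $-1$, and a point $y_2\in I_2$ of positive weight and sign $+1$.

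Suppose there were. Take $f$ from Lemma 1, and put $J=[y_1,y_2]$, $\mu=\sup_J|f|$ and $L=\log(C/\mu)$. By (2), Lemma 2(a) and the third fact above,

$$
f'(x)-xf(x)\pm f(x)\ge\mathbb S_*-E\quad\text{on }J,\qquad\text{where }E=Cn^{-1/2}\mu L^4.\tag{3}
$$

Comparing (3) with the equalities in (2) at $y_1$ and $y_2$ gives $f(y_1)\ge-E/2$ and $f(y_2)\le E/2$. Averaging (3) over the two signs gives $(pf)'\ge-Ep$ on $J$. Integrating from each endpoint, we obtain $\mu\le CE$, that is, $L^4\ge cn^{1/2}$.

On the other hand, equality in (2) gives $n^{-C}\le\mathbb S_*\le C\mu L^2$, so $L\le C\log n$. This contradiction proves the claim.

Now suppose that $\hat\pi^n\to\pi$ along a subsequence. Passing to a further subsequence, we may assume that all points of positive weight in $I_1$ have sign $+1$. The alternative, with $I_2$ and sign $-1$, is symmetric. Consider the functionals

$$
\ell_n(h)=\sum_iv_i\big(h'(X_i)+G_ih(X_i)\big).
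$$

For band-limited Schwartz $h$, we have $|\ell_n(h)|\le\mathbb S_*\|h\|\to0$. Also $|\ell_n(h)|\le\sup_x\{|h'(x)|+(1+|x|)|h(x)|\}$. By density, $\ell_n(h)\to0$ for every Schwartz $h$.

But for a non-negative bump $h$ supported in $I_1$,

$$
\ell_n(h)=\hat\pi^n(h'-xh+h)\to\pi(h)>0,
$$

a contradiction. The statement about the KSD follows because, for this kernel and target, convergence in KSD implies weak convergence [12, Theorem 8]. ∎

This is an instance of the subsampling example in [17], and it satisfies the moment conditions of Theorem 1 there with $V(x)=e^{|x|}$. The proof in [17] treats the weights as minimizers of the exact KSD. They in fact minimize the estimated KSD, and so can select the noise. The counterexample does not concern exact kernels, or subsampled discrepancies with uniform weights [13].

## 3. The Score-Matched Correction

Both failures arise because every point has its own free weight. We instead estimate the logarithm of the weight function as a smooth function of $x$.

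Let $\nu$ have density $q>0$, and put $w=p/q$ and $\psi=\log w$. Fix a tempered symmetric matrix field $M$ with $cI\le M\le CI$, for example $M=I$. Write

$$
\Gamma(g,h)=\nabla g\cdot M\nabla h,\qquad \mathcal E=\nu(\Gamma),\qquad\mathcal E_n=\nu_n(\Gamma),\qquad \mathcal Lg=q^{-1}\nabla\cdot(qM\nabla g).
$$

A single argument denotes the quadratic form, as in $\Gamma(g)=\Gamma(g,g)$. Integration by parts gives

$$
\nu\Big(\tfrac12\Gamma(g)-\nabla\cdot(M\nabla g)-s\cdot M\nabla g\Big)=\tfrac12\mathcal E(g-\psi)-\tfrac12\mathcal E(\psi).
$$

The left side is minimized at $\psi$. It is linear in $s$, and it can be estimated without knowing $q$.

**Assumption 1.**

(i) The functions $\log p$ and $\log q$ are tempered, and $\nu(w^{2+\delta})<\infty$ for some $\delta\in(0,1]$. The measure $\nu$ satisfies a Poincaré inequality $\mathrm{Var}_\nu(g)\le C\nu(|\nabla g|^2)$.

(ii) The sequence $\{X_i\}$ is stationary with marginal $\nu$, and its $\beta$-mixing coefficients decay geometrically.

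(iii) For some filtration, $X_i$ is $\mathcal F_{i-1}$-measurable and $G_i$ is $\mathcal F_i$-measurable. Given $\mathcal F_{i-1}$, the noise $\xi_i=G_i-s(X_i)$ has mean zero, covariance $\Sigma(X_i)$, and fourth moment at most $C\langle X_i\rangle^C$.

Part (ii) holds for stationary geometrically ergodic Markov chains [7, Theorem 3.7]. Part (iii) allows exact gradients, fresh minibatches, and the minibatches used by the sampler.

Fix $\gamma=\delta/20$ and an integer $m\ge1+8(d+2)/\gamma$. Let $\rho(x)=\exp(\langle x\rangle^{1/2})$, and let $H$ be the RKHS with norm $\|g\|_H=\|g/\rho\|_{H^m(\mathbb R^d)}$. Its kernel is $\rho(x)\rho(y)$ times a Matérn kernel, and it contains every tempered function.

Let $K$ be an even smooth function supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,8m-1$. Set

$$
b=n^{-1/(8m)},\qquad K_b=b^{-d}K(\cdot/b),\qquad T=n^{1/2-2\gamma}.
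$$

**Algorithm 1 (Score-Matched Correction).** Given $(X_i,G_i)_{i\le n}$:

1. Compute the minimizer $\hat\psi$ over $g\in H$ of
$$
\sum_{i=1}^n\Big[\tfrac12\Gamma(g)(X_i)-\nabla\cdot(M\nabla g)(X_i)-G_i\cdot M\nabla g(X_i)\Big]+\tfrac12\|g\|_H^2.
$$
2. Set $\tilde\psi=K_b*\hat\psi$ and $\omega_i=\min\{\exp(\tilde\psi(X_i)-\tilde\psi(0)),\,T\}$.
3. Output $\tilde\pi^n=\sum_i\tilde v_i\delta_{X_i}$, where $\tilde v_i=\omega_i/\sum_j\omega_j$.

By the representer theorem, step 1 is a linear system in the $nd$ unknowns $\nabla\hat\psi(X_i)$. No step evaluates the target again. Assumption 1 is in force throughout §3.1 and §3.2.

### 3.1. Estimating the log weight function

**Lemma 3.** *We have $q(x)\le Ce^{-c|x|}$. For some $a>0$, the ratio $q(y)/q(x)$ is bounded above and below whenever $|y-x|\le r_x:=\langle x\rangle^{-a}$. For each fixed $C_0$, as $\tau\to0$,*

$$
\int\rho^{C_0}\min(1,q/\tau)\,dx\le\tau^{-o(1)}.\tag{4}
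$$

*In particular, $\nu(\rho^{C_0}1_{q\le\tau})\le\tau^{1-o(1)}$ and $\int_{q\ge\tau}\rho^{C_0}dx\le\tau^{-o(1)}$.*

*Proof.* The comparison holds because $\nabla\log q$ grows polynomially. A Poincaré inequality implies exponential tails, so $q(x)\le Cr_x^{-d}\nu(B(x,1))\le Ce^{-c|x|}$. For (4), split the integral at $|x|=C\log(1/\tau)$. ∎

**Lemma 4.** *For $F$ with values in a separable Hilbert space and any $\kappa>0$,*

$$
\mathbb E\|(\nu_n-\nu)(F)\|^2\le C_\kappa n^{-1}\|F\|_{2+\kappa}^2.
$$

*Consequently, if $\|F_n\|_2=\tilde O(n^\theta)$ for some $\theta\in\mathbb R$ and $\|F_n\|_3=O(n^C)$, then $(\nu_n-\nu)(F_n)=\tilde O_{\mathbb P}(n^{\theta-1/2})$.*

*Proof.* Centre $F$. By Berbee's lemma, $X_{1+j}$ can be replaced by a copy independent of $X_1$ except on an event of probability $\beta_j$, the mixing coefficient. Hölder's inequality then gives

$$
|\mathbb E\langle F(X_1),F(X_{1+j})\rangle|\le2\beta_j^{\kappa/(2+\kappa)}\|F\|_{2+\kappa}^2.
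$$

Sum over $j$. For the consequence, interpolate between $L^2$ and $L^3$ with $\kappa$ small. ∎

Whenever we use the consequence below, the $L^3$ bound is immediate from Lemma 3. Put

$$
\|g\|_{(\lambda)}^2=\mathcal E(g)+\lambda\|g\|_H^2,\qquad\eta=\frac{d+2}{2(m-1)}\le\frac\gamma{16}.
$$

**Lemma 5.** *For $0<\lambda\le1$ and $g\in H$,*

$$
|\nabla g(x)|^2+|\nabla^2g(x)|^2\le\Lambda_\lambda(x)\|g\|_{(\lambda)}^2,\qquad\text{where }\Lambda_\lambda=\frac{C\rho^C\lambda^{-\eta}}{\max(q,\lambda)}.
$$

*As $\lambda\to0$, we have $\nu(\rho^{C_0}\Lambda_\lambda)\le\lambda^{-\eta-o(1)}$ and $\nu(\Lambda_\lambda^2)\le\lambda^{-1-2\eta-o(1)}$.*

*Proof.* The Sobolev inequality on $B=B(x,r)$, $r\le1$, bounds the left side by

$$
Cr^{-d-2}\Big(\int_B|\nabla g|^2+r^{2(m-1)}\int_B|\nabla^mg|^2\Big).
$$

Take $r=r_x\lambda^{1/(2(m-1))}$. The bracket is then at most $C\mathcal E(g)/q(x)+C\rho(x)^2\lambda\|g\|_H^2$. Since $q$ is bounded, this proves the inequality with $q$ in the denominator.

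The inequality with $\lambda$ in the denominator holds because the left side is also at most $C\rho(x)^2\|g\|_H^2$. The moment bounds follow from (4). ∎

Let $\Delta=\hat\psi-\psi$ and $\Delta_0=\Delta-\nu(\Delta)$. Since $s-\nabla\psi=\nabla\log q$, the normal equations in Algorithm 1 read

$$
\mathcal E_n(\Delta,g)+\tfrac1n\langle\hat\psi,g\rangle_H=Z_n(g):=\nu_n(\mathcal Lg)+\frac1n\sum_{i=1}^n\xi_i\cdot M\nabla g(X_i),\qquad g\in H.\tag{5}
$$

**Proposition 1.** *Both $\|\Delta\|_{(1/n)}$ and $\|\Delta_0\|_2$ are $O_{\mathbb P}(n^{-1/2+\gamma/4})$, and $\|\hat\psi\|_H=O_{\mathbb P}(n^{\gamma/4})$.*

*Proof.* Let $\lambda=n^{-1+3\eta}$. On $(H,\|\cdot\|_{(\lambda)})$, the form $g\mapsto\Gamma(g)(x)$ has rank at most $d$ and Hilbert–Schmidt norm at most $C\Lambda_\lambda(x)$. By Lemmas 4 and 5, $\mathcal E_n-\mathcal E$ has Hilbert–Schmidt norm $\tilde O_{\mathbb P}(n^{-\eta/2})$. So with probability tending to one, for all $g\in H$,

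$$
\mathcal E_n(g)+\tfrac1n\|g\|_H^2\ge n^{-3\eta}\big(\mathcal E_n(g)+\lambda\|g\|_H^2\big)\ge\tfrac12n^{-3\eta}\|g\|_{(1/n)}^2.
$$

Next consider the dual of $(H,\|\cdot\|_{(1/n)})$. The functional $g\mapsto\mathcal Lg(x)$ has $\nu$-mean zero and squared norm at most $C\rho^C\Lambda_{1/n}(x)$. The noise terms in (5) are martingale differences, and hence orthogonal. Lemmas 4 and 5 give $\|Z_n\|=\tilde O_{\mathbb P}(n^{-1/2+\eta/2})$.

Taking $g=\Delta$ in (5),

$$
\|\Delta\|_{(1/n)}\le2n^{3\eta}\big(\|Z_n\|+n^{-1/2}\|\psi\|_H\big)=O_{\mathbb P}(n^{-1/2+4\eta}).
$$

The other two bounds follow from the Poincaré and triangle inequalities. ∎

### 3.2. The central limit theorem

Let $\mathcal W$ be the closure of $C_c^\infty$ under the norm $(\|g\|_2^2+\mathcal E(g))^{1/2}$. It contains $H$. For $f\in L^2(\nu)$ with mean zero, the Poincaré inequality gives a unique mean-zero $u\in\mathcal W$ such that $\mathcal E(u,g)=\nu(fg)$ for all $g\in\mathcal W$. This is the weak solution of $-\mathcal Lu=f$. Put $t=2+\delta/2$.

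**Lemma 6.** *Let $f\in L^t(\nu)$ have mean zero, and let $-\mathcal Lu=f$. If $\zeta\ge0$ is smooth, and $\zeta$ and $\nabla\zeta$ grow at most polynomially, then*

$$
\|\zeta u\|_2+\|\zeta\nabla u\|_2\le C\|f\|_t\,\big\|\zeta+|\nabla\zeta|\big\|_{10/\delta}.
$$

*Proof.* Let $P_r$ be the Markov semigroup of $\mathcal E$. The operator $P_r-\nu$ has norm at most $e^{-cr}$ on $L^2$ and at most $2$ on $L^\infty$. By interpolation it decays exponentially on $L^t$. Hence $u=\int_0^\infty P_rf\,dr$ satisfies $\|u\|_t\le C\|f\|_t$.

Testing the equation against $\zeta^2u$, with $\zeta$ first truncated, gives

$$
\nu(\zeta^2\Gamma(u))\le2\nu(\zeta^2|fu|)+4\nu(u^2\Gamma(\zeta)).
$$

Now apply Hölder's inequality, noting that $\frac12-\frac1t\ge\frac\delta{10}$. ∎

For measurable $\phi$ of polynomial growth, put $\bar\phi=\phi-\pi(\phi)$. Then $w\bar\phi\in L^t(\nu)$ has mean zero. Define $u_\phi$ by $-\mathcal Lu_\phi=w\bar\phi$, or equivalently by

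$$
\mathcal E(u_\phi,g)=\mathrm{Cov}_\pi(\phi,g),\qquad g\in\mathcal W.\tag{6}
$$

**Theorem 3 (Root-$n$ Correction).** *Under Assumption 1, the output of Algorithm 1 has the following properties.*

*(a) The weights recover the unknown importance weights:*

$$
\sum_{i=1}^n\Big|\tilde v_i-\frac{w(X_i)}{\sum_jw(X_j)}\Big|=O_{\mathbb P}(n^{-1/2+\gamma}).
$$

*(b) For every measurable $\phi$ of polynomial growth,*

$$
\tilde\pi^n(\phi)-\pi(\phi)=\frac1n\sum_{i=1}^n\xi_i\cdot M\nabla u_\phi(X_i)+o_{\mathbb P}(n^{-1/2}).\tag{7}
$$

*Consequently, $\sqrt n\,(\tilde\pi^n(\phi)-\pi(\phi))$ converges in law to a centred normal distribution with variance $\nu(\nabla u_\phi\cdot M\Sigma M\nabla u_\phi)$. With exact gradients, the error is $o_{\mathbb P}(n^{-1/2})$.*

*Proof.* We linearize the weights, move the smoothing onto the test function, and then insert the resulting Poisson solution into (5). Inequalities between random quantities are understood to hold with probability tending to one.

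*Step 1: linearization.* Write $\tilde\psi=\psi+\nu(\Delta)+D+D'$, where

$$
D=K_b*\Delta_0,\qquad D'=K_b*\psi-\psi.
$$

The vanishing moments of $K$ give $|D'(x)|\le Cn^{-1}\langle x\rangle^C$.

Let $\tau=n^{-1+\gamma}$. On $\{q\ge\tau\}$ we have $|x|\le C\log n$, and so $b\le r_x$ for large $n$. On this set, by Cauchy–Schwarz,

$$
|K_b*g(x)|\le Cb^{-d/2}q(x)^{-1/2}\|g\|_2.\tag{8}
$$

Since $b^{-d/2}\le n^{\gamma/128}$, Proposition 1 gives

$$
b^{-d/2}\|\Delta_0\|_2=O_{\mathbb P}(n^{-1/2+\gamma/3}).\tag{9}
$$

In particular, $D+D'\to0$ uniformly on $\{q\ge\tau\}$, in probability. We therefore have

$$
e^{\tilde\psi-\tilde\psi(0)}=c_n\,we^{D+D'},\qquad c_n\xrightarrow{\mathbb P}1/w(0).
$$

Let $a_i=\omega_i/c_n$ and $c_0=w(0)/4$, and define $A=\{q\ge\tau,\ w\le c_0T\}$. For $X_i\in A$ no truncation occurs, so $a_i=(we^{D+D'})(X_i)$. For $X_i\notin A$,

$$
a_i+w(X_i)\le C\Theta(X_i),\qquad\text{where }\Theta=T1_{q<\tau}+w1_{w>c_0T}.
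$$

By Lemma 3 and the moment condition on $w$,

$$
\nu(\langle x\rangle^C\Theta)=\tilde O(T\tau)+O(T^{-1-\delta/2})=o(n^{-1/2}).
$$

So points outside $A$ contribute $o_{\mathbb P}(n^{-1/2})$ to all the averages below.

On $A$ we have $|a_i-w(X_i)|\le Cw(|D|+|D'|)(X_i)$. Moreover, $\nu(w1_Aq^{-1/2})\le\|w\|_2\mathrm{Vol}(A)^{1/2}=\tilde O(1)$. With (8) and (9), this gives

$$
\frac1n\sum_i|a_i-w(X_i)|=\tilde O_{\mathbb P}(n^{-1/2+\gamma/3}).
$$

Since $\nu_n(w)\to1$, this proves (a) and shows that $n^{-1}\sum_ia_i\to1$ in probability.

Also on $A$, we have $|e^{D+D'}-1-D|\le C(D^2+|D'|)$. Since $\nu(w|\bar\phi|1_A/q)=\tilde O(T)$, (8) and (9) give

$$
\nu_n(w|\bar\phi|1_AD^2)=\tilde O_{\mathbb P}(Tn^{-1+2\gamma/3})=o_{\mathbb P}(n^{-1/2}).
$$

Therefore

$$
\frac1n\sum_ia_i\bar\phi(X_i)=\nu_n(w\bar\phi)+\nu_n(w\bar\phi1_AD)+o_{\mathbb P}(n^{-1/2}).\tag{10}
$$

*Step 2: moving the smoothing onto $\phi$.* Let $F_n(x)$ be the functional $g\mapsto(w\bar\phi1_A)(x)\,K_b*g(x)$ on $L^2(\nu)$. By (8) and Lemma 3, $\|F_n\|_2=\tilde O(b^{-d/2}T)$. Lemma 4 and (9) give

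$$
(\nu_n-\nu)(w\bar\phi1_AD)=\tilde O_{\mathbb P}(Tn^{-1+\gamma/3})=o_{\mathbb P}(n^{-1/2}).
$$

Because $K$ is even,

$$
\nu(w\bar\phi1_AD)=\nu(f_n\Delta),\qquad\text{where }f_n=S_n(w\bar\phi)-\nu(S_n(w\bar\phi)),\quad S_nh=q^{-1}K_b*(qh1_A).
$$

The values of $q$ are comparable within distance $b$ of any point of $A$. So by Young's inequality the operators $S_n$ are uniformly bounded on $L^t(\nu)$. They converge to the identity on continuous functions of compact support, and hence strongly. Differentiating the convolution gives the second of the following two facts:

$$
\|f_n-w\bar\phi\|_t\to0,\qquad\|\nabla^jf_n\|_2=\tilde O(b^{-j})\quad\text{for }0\le j\le m.\tag{11}
$$

Let $u_n$ solve $-\mathcal Lu_n=f_n$. It is deterministic, and it is smooth by elliptic regularity. Now (10) becomes

$$
\frac1n\sum_ia_i\bar\phi(X_i)=\nu_n(w\bar\phi)+\mathcal E(u_n,\Delta)+o_{\mathbb P}(n^{-1/2}).\tag{12}
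$$

*Step 3: approximating $u_n$ in $H$.* Let $\chi_0:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put

$$
\chi=\chi_0(\log(n^{1/2}q)),\qquad g_n=\chi u_n\in C_c^\infty.
$$

The derivatives of $\chi$ are supported in $\{|x|\le C\log n\}$, and each is $\tilde O(1)$.

Apply Lemma 6 with $\zeta=\langle x\rangle^C\,[1-\chi_0(\log(n^{1/2}q)-1)]$. Both $\zeta$ and $\nabla\zeta$ vanish outside $\{q\le e^2n^{-1/2}\}$, so Lemma 3 gives

$$
\big\|\langle x\rangle^C(|u_n|+|\nabla u_n|)1_{q\le en^{-1/2}}\big\|_2=\tilde O(n^{-\delta/20})=\tilde O(n^{-\gamma}).\tag{13}
$$

Hence $\|\langle x\rangle^C\nabla(u_n-g_n)\|_2=\tilde O(n^{-\gamma})$. Applying Lemma 6 to $f_n-w\bar\phi$ as well, we obtain, for every $C$,

$$
\|\langle x\rangle^C\nabla(g_n-u_\phi)\|_2\to0.\tag{14}
$$

Next, cover the support of $\chi$ by balls $B$ of radius $(\log n)^{-a'}$ whose doubles have bounded overlap. For large $a'$, we have $q\ge cn^{-1/2}$ on each $2B$. After rescaling $2B$ to unit size, $\mathcal L$ is uniformly elliptic with coefficients bounded in $C^m$. The interior elliptic estimate gives

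$$
\|u_n\|_{H^m(B)}\le\tilde O(1)\big(\|u_n\|_{L^2(2B)}+\|f_n\|_{H^{m-2}(2B)}\big),
$$

where these norms are taken under Lebesgue measure. Sum the squares over the cover, and use (11) and Sobolev embedding:

$$
\|g_n\|_H+\sup_{\mathrm{supp}\,\chi}\big(|u_n|+|\nabla u_n|\big)=\tilde O(n^{1/4}b^{-m})=\tilde O(n^{3/8}).\tag{15}
$$

*Step 4: cancellation.* By (5) with $g=g_n$,

$$
\mathcal E(u_n,\Delta)=Z_n(g_n)+\mathcal E(u_n-g_n,\Delta)+(\mathcal E-\mathcal E_n)(g_n,\Delta)-\tfrac1n\langle\hat\psi,g_n\rangle_H.
$$

We bound the last three terms using Proposition 1.

- By (13), $\mathcal E(u_n-g_n,\Delta)=\tilde O_{\mathbb P}(n^{-1/2-3\gamma/4})$.
- By (15), the functional $g\mapsto\Gamma(g_n,g)(x)$ has norm $\tilde O(n^{3/8})\Lambda_{1/n}(x)^{1/2}$ with respect to $\|\cdot\|_{(1/n)}$. Lemmas 4 and 5 give $(\mathcal E-\mathcal E_n)(g_n,\Delta)=\tilde O_{\mathbb P}(n^{-5/8+\eta/2+\gamma/4})$.
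- By (15), $n^{-1}\langle\hat\psi,g_n\rangle_H=\tilde O_{\mathbb P}(n^{-5/8+\gamma/4})$.

All three are $o_{\mathbb P}(n^{-1/2})$. So (12) becomes

$$
\frac1n\sum_ia_i\bar\phi(X_i)=\nu_n(w\bar\phi+\mathcal Lg_n)+\frac1n\sum_i\xi_i\cdot M\nabla g_n(X_i)+o_{\mathbb P}(n^{-1/2}).
$$

The function in the first term has $\nu$-mean zero, and

$$
w\bar\phi+\mathcal Lg_n=(w\bar\phi-\chi f_n)+\big(2\Gamma(\chi,u_n)+u_n\mathcal L\chi\big).
$$

The first bracket tends to zero in $L^t(\nu)$, by (11). The second is $\tilde O(n^{-\gamma})$ in $L^2(\nu)$ by (13), and uniformly $\tilde O(n^{3/8})$ by (15). Lemma 4 therefore shows that $\nu_n(w\bar\phi+\mathcal Lg_n)=o_{\mathbb P}(n^{-1/2})$. This is where the Monte Carlo error of the sampler cancels.

In the noise term, (14) and orthogonality of martingale differences let us replace $g_n$ by $u_\phi$. Dividing by $n^{-1}\sum_ia_i$ proves (7).

*Step 5: the limit law.* The summands in (7) are martingale differences. Their conditional variances are integrable by Lemma 6, and their average converges to the stated variance by the ergodic theorem. The $i$-th conditional Lindeberg term at level $\epsilon\sqrt n$ is at most

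$$
C\langle X_i\rangle^C\min\big\{|\nabla u_\phi(X_i)|^2,\ |\nabla u_\phi(X_i)|^4/(\epsilon^2n)\big\}.
$$

Its expectation tends to zero by dominated convergence. The martingale central limit theorem [14, Corollary 3.1] completes the proof. ∎

Stationarity can be relaxed. Suppose that (iii) holds and that the law of $\{(X_i,G_i)\}$ is absolutely continuous with respect to one satisfying Assumption 1. Then every convergence in probability used above is preserved, and so is the theorem. This covers Markov chains started from any density.

### 3.3. Stochastic gradient Langevin dynamics

Assumption 1 involves the unknown law $\nu$, but it can be checked from the form of the sampler. We take a Gaussian prior, scaled to have identity covariance.

**Proposition 2.** *Let $p(x)\propto\exp(-|x|^2/2+\ell(x))$, with $\ell$ tempered. Let $J$ be bounded and measurable, with $\mathbb EJ(x,\mathscr S)=\nabla\ell(x)$ for a random minibatch $\mathscr S$. For any step size $h\in(0,1)$, consider the chain*

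$$
G_i=-X_i+J(X_i,\mathscr S_i),\qquad X_{i+1}=X_i+hG_i+\sqrt{2h}\,N_i,
$$

*where the minibatches $\mathscr S_i$ and standard normal vectors $N_i$ are independent. Its stationary version satisfies Assumption 1, and $w$ is bounded.*

*Proof.* Part (iii) is immediate. The transition density is a mixture of Gaussians whose means lie within a bounded distance of $(1-h)x$. So the chain is aperiodic, compact sets are small, and $1+|x|^2$ satisfies a geometric drift condition. The chain is geometrically ergodic [23, Theorem 15.0.1], which gives (ii).

Iterating the stationary recursion gives

$$
X=Y+\sqrt{2h}\,N,\qquad Y=Y_1+Y_2.
$$

Here $Y_1\sim\mathcal N(0,vI)$, the vector $Y_2$ is bounded, and $N$ is independent of $(Y_1,Y_2)$. Also $\sigma^2:=v+2h=2/(2-h)>1$.

Write $\mathrm n_v$ for the $\mathcal N(0,vI)$ density. Since $Y_2$ is bounded, the density of $(Y_1,X)$ at $(y,x)$ is $\mathrm n_v(y)\mathrm n_{2h}(x-y)\exp(O(1+|x-y|))$. With $U=Y_1-vX/\sigma^2$ and $v'=2hv/\sigma^2$, the density of $(U,X)$ is therefore

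$$
\mathrm n_{v'}(u)\,\mathrm n_{\sigma^2}(x)\exp\big(O(\langle x\rangle+|u|)\big).
$$

This has two consequences. First, $q=\mathrm n_{\sigma^2}\exp(O(\langle x\rangle))$. Since $\nabla\ell$ is bounded and $\sigma^2>1$, it follows that $w$ is bounded. Second, $\mathbb E[e^{c|U|^2}\mid X=x]\le e^{C\langle x\rangle}$, and so $\mathbb E[|U|^j\mid X=x]\le C_j\langle x\rangle^{j/2}$ for each $j$.

The $j$-th derivative of $\log q+|x|^2/(4h)$ is $(2h)^{-j}$ times the $j$-th cumulant of $Y$ given $X=x$. Hence $\log q$ is tempered, and

$$
\nabla\log q(x)=-x/\sigma^2+O(\langle x\rangle^{1/2}).
$$

In particular, $x\cdot\nabla\log q(x)\le-|x|$ for large $x$. This implies a Poincaré inequality [3, Corollary 1.6]. ∎

The proposition covers Bayesian logistic regression with any minibatch size, including one. It requires neither convexity nor a small bias.

### 3.4. Efficiency

Suppose now that the noise is Gaussian, with known tempered covariance $cI\le\Sigma\le CI$, and take $M=\Sigma^{-1}$. By (6), the variance in Theorem 3 becomes

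$$
\sigma_\nu^2(\phi)=\mathcal E(u_\phi)=\sup_{g\in C_c^\infty}\frac{\mathrm{Cov}_\pi(\phi,g)^2}{\nu(\Gamma(g))}.
$$

The variance in Theorem 3 does not change if $M$ is multiplied by a constant, so $\Sigma$ is needed only up to scale.

For $g\in C_c^\infty$, let $\pi_\theta$ have density $p_\theta\propto pe^{\theta g}$. An *algorithm* chooses each $X_i$ from the earlier observations and independent randomness, by a rule not depending on $\theta$. It receives $G_i\sim\mathcal N(\nabla\log p_\theta(X_i),\Sigma(X_i))$, and after $n$ steps it outputs an estimate $\hat I_n$. It may know $p$, $g$ and $\phi$. Its local risk is

$$
\mathcal R=\sup_{g\in C_c^\infty}\ \sup_{r>0}\ \liminf_{n\to\infty}\ \sup_{|\theta|\le r/\sqrt n}n\,\mathbb E_\theta\big(\hat I_n-\pi_\theta(\phi)\big)^2.
$$

**Theorem 4 (Efficiency).** *Let $\phi$ be measurable with polynomial growth, and let $\pi$ and $\nu$ satisfy Assumption 1(i).*

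*(a) If $\nu_n\to\nu$ weakly in probability when $\theta=0$, then $\mathcal R\ge\sigma_\nu^2(\phi)$. If Assumption 1 holds at $\theta=0$, then Algorithm 1 attains this variance: along every sequence $\theta=\theta_0/\sqrt n$,*

$$
\sqrt n\,(\tilde\pi^n(\phi)-\pi_\theta(\phi))\xrightarrow{\mathcal D}\mathcal N(0,\sigma_\nu^2(\phi)).
$$

*(b) Every algorithm has $\mathcal R\ge\mathcal K(\phi)^2$, where*

$$
\mathcal K(\phi)=\sup\{\mathrm{Cov}_\pi(\phi,g):\ g\in C_c^\infty,\ \Gamma(g)\le1\}.
$$

*If $\pi$ satisfies a Poincaré inequality, then $\mathcal K(\phi)^2$ is the infimum of $\sigma_\nu^2(\phi)$ over all $\nu$ satisfying Assumption 1(i).*

*Proof.* The log-likelihood ratio of the data against $\theta=0$ is

$$
\theta\sum_i\xi_i\cdot M\nabla g(X_i)-\tfrac12\theta^2\,n\,\mathcal E_n(g).\tag{16}
$$

The Fisher information is therefore $n\,\mathbb E_\theta\mathcal E_n(g)$. The derivative of $\pi_\theta(\phi)$ is continuous and equals $\mathrm{Cov}_\pi(\phi,g)$ at zero. Apply the van Trees inequality [11] with a smooth prior on $[-r/\sqrt n,r/\sqrt n]$:

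$$
\sup_{|\theta|\le r/\sqrt n}n\,\mathbb E_\theta\big(\hat I_n-\pi_\theta(\phi)\big)^2\ge\frac{\mathrm{Cov}_\pi(\phi,g)^2+o(1)}{\sup_{|\theta|\le r/\sqrt n}\mathbb E_\theta\mathcal E_n(g)+C/r^2}.
$$

Since $\mathcal E_n(g)\le\sup\Gamma(g)$, the lower bound in (b) follows.

The likelihood ratio has second moment at most $\exp(r^2\sup\Gamma(g))$ for $|\theta|\le r/\sqrt n$. So in case (a), $\mathbb E_\theta\mathcal E_n(g)\to\mathcal E(g)$ uniformly over this range, which gives the lower bound in (a).

By the martingale central limit theorem, the linear terms in (7) and (16) are jointly asymptotically normal. Their normalized covariance is $\mathcal E(u_\phi,g)=\mathrm{Cov}_\pi(\phi,g)$. Le Cam's third lemma gives the stated limit under $\theta=\theta_0/\sqrt n$.

It remains to compute the infimum. The inequality $\sigma_\nu^2(\phi)\ge\mathcal K(\phi)^2$ is immediate. For the converse, let $\nu=(1-\epsilon)\nu_0+\epsilon\pi$, where the probability measure $\nu_0$ has a density in $C_c^\infty$. Then $q/p$ is smooth, bounded above and below, and constant outside a compact set. So Assumption 1(i) holds, and $\mathcal W$ does not depend on $\nu_0$. We have

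$$
\sigma_\nu^2(\phi)=\max_{g\in\mathcal W}\big\{2\,\mathrm{Cov}_\pi(\phi,g)-(1-\epsilon)\nu_0(\Gamma(g))-\epsilon\pi(\Gamma(g))\big\}.
$$

By the Poincaré inequality for $\pi$, we may restrict $g$ to a weakly compact ball of $\pi$-mean-zero functions that does not depend on $\nu_0$. The expression is concave and weakly upper semicontinuous in $g$, and affine in $\nu_0$. Fan's minimax theorem [10] gives

$$
\inf_{\nu_0}\sigma_\nu^2(\phi)\le\sup_g\big\{2\,\mathrm{Cov}_\pi(\phi,g)-(1-\epsilon)\|\Gamma(g)\|_\infty\big\}\le\frac{\mathcal K(\phi)^2}{1-\epsilon}.
$$

The last step approximates Lipschitz functions by $C_c^\infty$ functions, using truncation, a wide cutoff and mollification. Let $\epsilon\to0$. ∎

When $\Sigma=\sigma^2I$, the constant $\mathcal K(\phi)$ is $\sigma$ times the Kantorovich–Rubinstein norm of the signed measure $\bar\phi\,\pi$. The duality in (b) is the one known from optimal mass design [6].

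Part (b) shows that independent sampling from a suitable $\nu$, followed by Algorithm 1, has asymptotic variance arbitrarily close to the lower bound for all adaptive algorithms. That choice of $\nu$ depends on $\pi$ and $\phi$. The lower bounds concern the Gaussian oracle and do not apply to a fixed finite data set, which can eventually be read in full.

## References

[1] R. Azaïs, B. Delyon and F. Portier. Integral estimation based on Markovian design. *Adv. Appl. Probab.* 50, 2018.

[2] F. Bach. On the equivalence between kernel quadrature rules and random feature expansions. *J. Mach. Learn. Res.* 18, 2017.

[3] D. Bakry, F. Barthe, P. Cattiaux and A. Guillin. A simple proof of the Poincaré inequality for a large class of probability measures. *Electron. Commun. Probab.* 13, 2008.

[4] J. Bierkens, P. Fearnhead and G. Roberts. The Zig-Zag process and super-efficient sampling for Bayesian analysis of big data. *Ann. Statist.* 47, 2019.

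[5] D. Bilyk, A. Glazyrin, R. Matzke, J. Park and O. Vlasiuk. Energy on spheres and discreteness of minimizing measures. arXiv:1908.10354.

[6] G. Bouchitté and G. Buttazzo. Characterization of optimal shapes and masses through Monge–Kantorovich equation. *J. Eur. Math. Soc.* 3, 2001.

[7] R. C. Bradley. Basic properties of strong mixing conditions: a survey and some open questions. *Probab. Surv.* 2, 2005.

[8] N. S. Chatterji, P. L. Bartlett and P. M. Long. Oracle lower bounds for stochastic gradient sampling algorithms. arXiv:2002.00291.

[9] B. Delyon and F. Portier. Integral approximation by kernel smoothing. *Bernoulli* 22, 2016.

[10] K. Fan. Minimax theorems. *Proc. Natl. Acad. Sci. USA* 39, 1953.

[11] R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 1995.

[12] J. Gorham and L. Mackey. Measuring sample quality with kernels. *ICML*, 2017.

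[13] J. Gorham, A. Raj and L. Mackey. Stochastic Stein discrepancies. *NeurIPS*, 2020.

[14] P. Hall and C. C. Heyde. *Martingale Limit Theory and Its Application.* Academic Press, 1980.

[15] S. Hayakawa. Convex-geometric error bounds for positive-weight kernel quadrature. arXiv:2605.05705.

[16] M. Henmi, R. Yoshida and S. Eguchi. Importance sampling via the estimated sampler. *Biometrika* 94, 2007.

[17] L. Hodgkinson, R. Salomone and F. Roosta. The reproducing Stein kernel approach for post-hoc corrected sampling. arXiv:2001.09266.

[18] A. Hyvärinen. Estimation of non-normalized statistical models by score matching. *J. Mach. Learn. Res.* 6, 2005.

[19] E. L. Ionides. Truncated importance sampling. *J. Comput. Graph. Statist.* 17, 2008.

[20] H. Lam and H. Zhang. Doubly robust Stein-kernelized Monte Carlo estimator: simultaneous bias-variance reduction and supercanonical convergence. arXiv:2110.12131.

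[21] L. Li, R. Dwivedi and L. Mackey. Debiased distribution compression. *ICML*, 2024.

[22] Q. Liu and J. D. Lee. Black-box importance sampling. *AISTATS*, 2017.

[23] S. Meyn and R. L. Tweedie. *Markov Chains and Stochastic Stability.* 2nd ed., Cambridge University Press, 2009.

[24] W. Ou and X. Wang. Tight sampling complexity with stochastic gradient oracles in fixed dimensions. arXiv:2609.12590.

[25] M. Riabiz, W. Y. Chen, J. Cockayne, P. Swietach, S. A. Niederer, L. Mackey and C. J. Oates. Optimal thinning of MCMC output. *J. R. Stat. Soc. Ser. B* 84, 2022.

[26] B. Sriperumbudur, K. Fukumizu, A. Gretton, A. Hyvärinen and R. Kumar. Density estimation in infinite dimensional exponential families. *J. Mach. Learn. Res.* 18, 2017.

[27] Y. W. Teh, A. H. Thiery and S. J. Vollmer. Consistency and fluctuations for stochastic gradient Langevin dynamics. *J. Mach. Learn. Res.* 17, 2016.

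[28] C. Wang, W. Y. Chen, H. Kanagawa and C. J. Oates. Stein Π-importance sampling. *NeurIPS*, 2023.

[29] M. Welling and Y. W. Teh. Bayesian learning via stochastic gradient Langevin dynamics. *ICML*, 2011.
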